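\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Roman{maincor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Fdiv}{Fdiv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sX}{\mathcal X}
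\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sU}{\mathcal U}
\newcommand{\sT}{\mathcal T}
\newcommand{\sO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kb}{{\overline k}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{$F$-divided sheaves trivialized by arbitrary dominant maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tonini and Zhang proved that, on an algebraic stack of finite type over a field $k$ of characteristic $p>0$, an $F$-divided sheaf trivialized by a dominant map of finite type is essentially finite, provided that the stack is geometrically unibranch or that the map is a flat surjection of a special kind. They expected all flat surjections to have this property. We describe the sheaves trivialized by any dominant map of finite type, with no condition on the singularities: after a finite extension of $k$ they are the representations of a finitely presented group, and every such group occurs. Consequently essential finiteness always holds when $k$ is algebraic over $\F_p$, and it fails for an \'etale surjection over every other field. For unibranch stacks over an algebraically closed field we also treat maps which are not of finite type. There we prove a bound on the monodromy which is attained for every connected linear algebraic group.
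\end{abstract}
\maketitle

\section*{Introduction}

On a normal projective variety over an algebraically closed field, a vector bundle which becomes free on a proper cover is essentially finite in the sense of Nori. This is due to Biswas and dos Santos \cite{BdS} and to Antei and Mehta \cite{AM}. Over a field $k$ of characteristic $p>0$ one can look for such statements on non-proper spaces, replacing vector bundles by $F$-divided sheaves.

Let $\sX$ be a geometrically connected algebraic stack of finite type over $k$ and let $f\colon\sY\to\sX$ be a dominant map of finite type. The $F$-divided sheaves on $\sX$ with trivial pullback to $\sY$ form a Tannakian category $\Fdiv(\sX/k)_f$, whose gerbe we denote by $\Pi_f$. Tonini and Zhang \cite{TZ} proved two theorems about it. The first says that $\Pi_f$ is finite and \'etale if $f$ is a flat surjection which is proper, or has geometrically connected fibers, or has geometrically irreducible source. The second says that all objects of $\Fdiv(\sX/k)_f$ are essentially finite if $\sX$ is geometrically unibranch. Both have versions for the category $\Fdiv_\infty$, which sees the full Nori gerbe. Tonini and Zhang expected the first theorem to hold for every flat surjection.

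The later results known to us keep the unibranch hypothesis. Langer and Zhang extended the key step of the second theorem to $F$-finite schemes \cite{LZ1} and proved its analogue for isocrystals \cite{LZ2}. In \cite{LZ2} they also observe that the normalization of a nodal curve, which is not flat, trivializes an isocrystal with infinite monodromy.

In this paper we determine $\Fdiv(\sX/k)_f$ for all $\sX$ and $f$. Consider the \'etale locally constant coverings of $\sX_\kb$, of possibly infinite degree, which become constant on each connected component of $\sY_\kb$. Let $G_f$ be the automorphism group of the functor sending such a covering to its fiber over a fixed $\kb$-point.

\begin{mainthm}\label{I}
Let $\sX$ be a geometrically connected algebraic stack of finite type over $k$ and let $f\colon\sY\to\sX$ be a dominant map of finite type.
\begin{enumerate}
\item The group $G_f$ is finitely presented, and for some finite separable extension $l/k$ there are tensor equivalences
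\[
\Fdiv(\sX/k)_f\otimes_kl\simeq\Fdiv(\sX_l/l)_{f_l}\simeq\Rep_lG_f.
\]
An object of $\Fdiv(\sX/k)_f$ is essentially finite if and only if the corresponding representation has finite image.
\item There is a representable \'etale surjection of finite type $g\colon\sX'\to\sX$, with $\sX'$ connected, such that $\Fdiv(\sX/k)_g=\Fdiv(\sX/k)_f$ and $G_g=G_f$.
\end{enumerate}
\end{mainthm}

The group $G_f$ is finite in the cases treated in \cite{TZ}, and there flatness can be weakened to universal openness (Proposition \ref{finite}). In general we obtain necessary and sufficient conditions.

\begin{mainthm}\label{II}
Keep the hypotheses of Theorem \ref{I}.
\begin{enumerate}
\item The gerbe $\Pi_f$ is finite if and only if the profinite completion of $G_f$ is finite, and in this case it is \'etale.
\item All objects of $\Fdiv(\sX/k)_f$ are essentially finite if and only if $k$ is algebraic over $\F_p$ or every finite dimensional representation of $G_f$ in characteristic $p$ has finite image. If $\sX$ is reduced and inflexible, the same criterion holds for $\Fdiv_\infty(\sX/k)_f$.
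\item Over any $k$, every finitely presented group is isomorphic to $G_f$ for an \'etale surjection $f$ from a connected scheme to a geometrically integral projective variety.
\end{enumerate}
\end{mainthm}

This settles the question of \cite{TZ}. The finiteness of $\Pi_f$ for flat surjections fails over every field. The essential finiteness of its objects holds for all flat surjections exactly when $k$ is algebraic over $\F_p$, and then it holds for all dominant maps of finite type. Example \ref{node} gives an explicit counterexample. We also get a converse to the second theorem of \cite{TZ}.

\begin{maincor}\label{corI}
Let $k$ be algebraically closed and different from $\overline{\F}_p$. An algebraic stack $\sX$ of finite type over $k$ is geometrically unibranch if and only if, on every connected affine scheme smooth over $\sX$, all $F$-divided sheaves trivialized by a dominant map of finite type are essentially finite.
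\end{maincor}

It remains to examine the hypothesis that $f$ has finite type. Let $k$ be algebraically closed. Passing to a generic point, we consider dominant maps $\Spec L\to\sX$ with $L$ a field. Some condition on $L$ is needed, because a perfect field trivializes every $F$-divided sheaf. We call $L/k$ \emph{admissible} if it has finite transcendence degree and $\bigcap_mL^{p^m}=k$. Its \emph{defect} is
\[
\delta(L)=\trdeg_kL-\dim_L\Omega_{L/k}\geq0.
\]
Finitely generated extensions are admissible of defect $0$. For a smooth connected affine group $G$ put $G^\ab=G/[G,G]$ and
\[
\mu(G)=\dim\,[G,G]+\nu(G),
\]
where $\nu(G)$ is the number of distinct non-zero groups among the $p^iG^\ab$, $i\geq0$. If the unipotent part of $G^\ab$ has exponent $p^e$, then $\nu(G)=e+1$ when $G$ has a non-trivial character and $\nu(G)=e$ otherwise.

\begin{mainthm}\label{III}
Let $k$ be algebraically closed, let $\sX$ be a connected and geometrically unibranch algebraic stack of finite type over $k$, and let $G$ be the reduced identity component of the monodromy group of $E\in\Fdiv(\sX/k)$. If $E$ is trivialized by a dominant map $\Spec L\to\sX$ with $L$ admissible, then
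\[
\mu(G)\leq\delta(L).
\]
For every smooth connected affine group $G$ there is an example, with $\sX$ a smooth affine variety, in which equality holds.
\end{mainthm}

Since $\mu(G)=0$ only for the trivial group, the case $\delta(L)=0$ gives back the second theorem of \cite{TZ} over an algebraically closed field. For many groups the bound is attained by every sheaf.

\begin{maincor}\label{corII}
Let $\sX$, $E$ and $G$ be as in Theorem \ref{III}. If $G=[G,G]$, the least defect of an admissible field trivializing $E$ through a dominant map is $\dim G$.
\end{maincor}

Several ideas below come from earlier work. The description of descent data by connected components of fiber products is taken from \cite{TZ}. Infinite coverings of singular schemes go back to \cite[X.6]{SGA3}; see \cite{BS,YZ} for the pro-\'etale fundamental group and \cite{La} for its use in constructing stratified bundles. Lemma \ref{finite to etale} uses an elementary case of Bhatt's $h$-descent \cite[Theorem 2.2]{LZ1}, which we prove directly. The varieties in Theorem \ref{II}(3) adapt a construction of Simpson \cite{Si} over $\mathbb C$.

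The first step towards Theorem \ref{III}, Proposition \ref{formal}, is a statement of Ax--Schanuel type, and its strategy comes from \cite{Ax} and \cite{BCFN} in characteristic $0$. In characteristic $p$ results of this type are proved in \cite{Ko,BNS}, and general ones are announced in \cite[Appendix B]{Exp}. We do not use them and we claim no priority for that step. What Theorem \ref{III} adds is the invariant $\mu$ and its optimality. The lacunary products used for the latter are in the spirit of \cite{MvdP}.

Section \ref{s1} collects what we need on $F$-divided sheaves and coverings. Theorems \ref{I} and \ref{II} and Corollary \ref{corI} are proved in Section \ref{s2}, and Theorem \ref{III} and Corollary \ref{corII} in Section \ref{s3}. The appendix bounds the dimension of a dense formal subgroup.

\section*{Notation}

The field $k$ has characteristic $p>0$ and algebraic closure $\kb$. Algebraic stacks are quasi-separated, and a map is dominant if its image is dense. We write $\Fr$ for the absolute Frobenius and $\sZ^{(n)}$ for the base change of $\sZ$ along $\Fr^n\colon k\to k$. An object of a tensor category is trivial if it is a finite sum of copies of the unit $\one$. For an abstract group $\Gamma$, $\Rep_l\Gamma$ is the category of its finite dimensional representations over $l$. Numbered references to \cite{TZ} follow the arXiv version.

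\section{Preliminaries}\label{s1}

\begin{defn}
An object $E$ of $\Fdiv(\sZ/k)$ is a sequence of vector bundles $E_n$ on $\sZ^{(n)}$, $n\geq0$, together with isomorphisms between $E_n$ and the pullback of $E_{n+1}$ along the relative Frobenius. A \emph{horizontal section} of $E$ is a map $\one\to E$.

The category $\Fdiv_\infty(\sZ/k)$ is the direct limit over $i$ of the categories of triples $(V,E,\lambda)$, where $V$ is a vector bundle on $\sZ$, $E\in\Fdiv(\sZ/k)$ and $\lambda\colon\Fr^{i*}V\simeq E_0$. The transition functors replace $E$ by $\Fr^*E$. For $\sX$ reduced and inflexible, $\Fdiv_\infty(\sX/k)_f$ is the Tannakian subcategory generated by the objects with trivial pullback along $f$.
\end{defn}

The following facts are \cite[1.3, 1.11, 1.13, 3.1, 3.3, B.3, B.5]{TZ}; several of them rest on \cite{BV} and \cite{TZ1}. We also use that $\Fdiv(-/k)$ satisfies faithfully flat descent.

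\begin{thm}\label{facts}
Let $\sZ$ be an algebraic stack of finite type over $k$.
\begin{enumerate}
\item The category $\Fdiv(\sZ/k)$ is invariant under nilpotent thickenings. If $\sZ$ is connected, it is Tannakian with fiber functor $E\mapsto E_0$, over a field which equals $k$ when $\sZ$ is geometrically connected. An object is essentially finite if and only if its monodromy gerbe is finite.
\item For $l/k$ finite, pushforward identifies $\Fdiv(\sZ_l/l)$ with $\Fdiv(\sZ/k)\otimes_kl$. Monodromy gerbes and the subcategory of essentially finite objects of a $k$-Tannakian category are compatible with $-\otimes_kl$.
\item If $\sZ$ is geometrically unibranch, restriction to a dense open substack is fully faithful and its essential image is stable under subobjects.
\item If $\sZ$ is reduced and inflexible, $(V,E,\lambda)$ is essentially finite in $\Fdiv_\infty(\sZ/k)$ if and only if $\Fr^{j*}E$ is essentially finite for some $j$.
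\item Let $k=\kb$. Every $F$-divided sheaf over $k[[t_1,\dots,t_n]]$ is trivial. For any field extension $L/k$ the category $\Fdiv(L/k)$ is Tannakian over $\bigcap_mL^{p^m}$.
\end{enumerate}
\end{thm}

In particular, on a connected stack, subquotients of trivial objects are trivial, and morphisms and subobjects are determined by their fiber at one point.

\begin{lem}\label{invariance}
\begin{enumerate}
\item A finite universal homeomorphism of affine $k$-schemes of finite type induces an equivalence on $\Fdiv(-/k)$.
\item Let $\sZ$ be of finite type over $k$. An object $E\in\Fdiv(\sZ/k)$ of constant rank is trivial if and only if $E_\kb\in\Fdiv(\sZ_\kb/\kb)$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \ref{facts}(1) we may assume that the map is given by an inclusion $A\subseteq A'$. Then $A'^{p^N}\subseteq A$ for some $N$ \cite[Tag 0CNF]{SP}. We get maps $\Spec A'\to\Spec A\to\Spec A'^{(N)}\to\Spec A^{(N)}$ in which the composite of two consecutive arrows is a relative Frobenius. The middle arrow and its twists provide a quasi-inverse.

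(2) We may assume $\sZ$ connected. Let $(s_n)$ be a horizontal section of $E_\kb$, so that $s_n\in H^0(E_n)\otimes_k\kb$. Applying a $k$-linear form $\kb\to k$ to all the $s_n$ gives a horizontal section of $E$. Hence, if $E_\kb$ is trivial, the horizontal sections of $E$ generate $E_0$. Then $E$ is a quotient of a trivial object, so it is trivial.
\end{proof}

\begin{defn}
A \emph{covering} of $\sZ$ is a representable map $\sT\to\sZ$ which is, locally in the smooth topology, \emph{constant}, that is a disjoint union of copies of the base. It is \emph{split} by $u\colon\sU\to\sZ$ if it is constant over each connected component of $\sU$.

For a map $u\colon\sU\to\sZ$ of stacks of finite type let $\sU_n$ be the $(n+1)$-fold fiber power of $\sU$ over $\sZ$. We denote by $\pi(u)$ the fundamental groupoid of the simplicial set $n\mapsto\pi_0(\sU_n)$. It has one object for each connected component of $\sU_0$, one generator for each component of $\sU_1$ and one relation for each component of $\sU_2$. These sets are finite, so the vertex groups of $\pi(u)$ are finitely presented.
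\end{defn}

\begin{lem}\label{descent}
Let $u\colon\sU\to\sZ$ be a representable smooth surjection of stacks of finite type. Assume that the connected components of $\sU_0,\sU_1,\sU_2$ are geometrically connected. Then the coverings split by $u$ are equivalent to the functors from $\pi(u)$ to sets. The objects of $\Fdiv(\sZ/k)$ which are trivial on each component of $\sU$ are tensor equivalent to the functors $\pi(u)\to\Vect(k)$. These equivalences commute with base change, and the connected components of $\pi(u)$ correspond to those of $\sZ$.
\end{lem}
\begin{proof}
On a geometrically connected stack the constant coverings form the category of sets, and the trivial $F$-divided sheaves form the category $\Vect(k)$. So in both cases a descent datum along $u$ consists of an object for each element of $\pi_0(\sU_0)$ and an isomorphism for each element of $\pi_0(\sU_1)$, subject to one cocycle relation for each element of $\pi_0(\sU_2)$. This is a functor on $\pi(u)$. The last claim is descent for open and closed substacks.
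\end{proof}

\section{Trivializations by maps of finite type}\label{s2}

Theorem \ref{I} rests on the existence of a single atlas which does the work of $f$ for all objects at once.

\begin{prop}\label{atlas}
Let $k=\kb$, let $f\colon\sY\to\sX$ be a dominant map of stacks of finite type and let $V\to\sX$ be an affine smooth atlas. There is an \'etale surjection $U\to V$, with $U$ affine, such that $U\to\sX$ trivializes every $F$-divided sheaf trivialized by $f$ and splits every covering split by $f$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{I} using Proposition \ref{atlas}]
(1) Choose an affine smooth atlas $V\to\sX$ and apply \ref{atlas} over $\kb$. The \'etale site is invariant under purely inseparable extensions, so the resulting cover comes from an \'etale surjection $U\to V_l$ with $l/k$ finite and separable. Let $u\colon U\to\sX_l$ be the composite and $u'$ its base change to $\sY_l$. After a further finite separable extension both satisfy the hypothesis of \ref{descent} over $l$. The groupoids $\pi(u)$ and $\pi(u')$ are then the same over $l$ and over $\kb$.

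The groupoid $\pi(u)$ is connected; let $\Gamma$ be one of its vertex groups. Each of the finitely many vertex groups of $\pi(u')$ maps to $\Gamma$, by a map well defined up to conjugation. Let $N$ be the normal subgroup generated by their images. As these groups are finitely generated and $\Gamma$ is finitely presented, $\Gamma/N$ is finitely presented.

By \ref{descent} applied to $u$ and $u'$, the covering attached to a $\Gamma$-set is split by $f$ if and only if $N$ acts trivially. Likewise the $F$-divided sheaf attached to a representation of $\Gamma$ is trivialized by $f$ if and only if $N$ acts trivially. By \ref{atlas} every covering of $\sX_\kb$ split by $f$ comes from a $\Gamma$-set. These coverings therefore form the category of $\Gamma/N$-sets, and $G_f\simeq\Gamma/N$. By \ref{atlas} and \ref{invariance}(2), every object of $\Fdiv(\sX_l/l)_{f_l}$ is trivialized by $u$. Hence this category is $\Rep_lG_f$.

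Let $\beta$ denote the projections $\sX_l\to\sX$ and $\sY_l\to\sY$. An object $M$ of constant rank on $\sY_l$ is trivial if and only if $\beta_*M$ is, because $M$ is a quotient of $\beta^*\beta_*M$. Since $\beta_*$ commutes with pullback along $f$, the equivalence of \ref{facts}(2) restricts to $\Fdiv(\sX_l/l)_{f_l}\simeq\Fdiv(\sX/k)_f\otimes_kl$. Finally, the monodromy group of a representation of $G_f$ is the Zariski closure of its image. With \ref{facts}(1) and (2) this gives the last assertion.

(2) Let $\sT\to\sX_l$ be the covering attached to the $\Gamma$-set $G_f$. It is a connected $G_f$-torsor. The objects and coverings considered above are the ones associated with this torsor, so they become trivial on $\sT$. As $\sT$ is split by $f_l$ and by $u$, both maps lift to $\sT$. Since $\sT$ is connected and locally Noetherian, the images of the two lifts lie in a connected quasi-compact open substack $\sX'$. Let $g\colon\sX'\to\sX_l\to\sX$ be the composite. It is a representable \'etale surjection of finite type.

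The factorization $\sY_l\to\sX'\to\sT$ shows that $\sX'\to\sX_l$ and $f_l$ trivialize the same objects. As $l/k$ is separable, $\Fdiv(\sX'/k)=\Fdiv(\sX'/l)$, and \ref{invariance}(2) gives $\Fdiv(\sX/k)_g=\Fdiv(\sX/k)_f$. In the same way $\sX'\times_l\kb$ splits exactly the coverings split by $f_\kb$. This class is stable under $\mathrm{Aut}(\kb/k)$, and $\sX'\times_k\kb$ is a disjoint union of conjugates of $\sX'\times_l\kb$. Thus $G_g=G_f$.
\end{proof}

We prove Proposition \ref{atlas} first for finite maps.

\begin{lem}\label{finite to etale}
Let $k=\kb$ and let $W\to V$ be a finite surjection of schemes of finite type. There is an \'etale surjection $U\to V$, with $U$ affine, having the following property. Every $F$-divided sheaf (resp.\ \'etale sheaf of sets) on $V$ which is trivial (resp.\ constant) on each connected component of $W$ is so on each connected component of $U$.
\end{lem}
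\begin{proof}
By quasi-compactness it suffices to find an affine \'etale neighborhood $(U,x)$ with this property for each closed point of $V$. A finite algebra over a Henselian local ring is a product of local rings. So we can choose $(U,x)$ such that $W'=W\times_VU$ is a disjoint union of schemes $W_i$, each with exactly one point $w_i$ over $x$. Put $R=W'\times_UW'$. Remove from $U$ the images of those irreducible components of $W'$ and $R$ which miss the fiber over $x$; these images are closed. Then shrink $U$ so that it is connected and affine. Now each $W_i$ is connected, and each connected component of $R$ contains a point $(w_i,w_j)$.

Let $E$ be an $F$-divided sheaf as in the statement and let $e$ be a vector in its fiber at $x$. Since $E$ is trivial on each $W_i$, it has a horizontal section $s=(s_n)$ on $W'$ with value $e$ at every $w_i$. The two pullbacks of $s$ to $R$ agree at all the points $(w_i,w_j)$, so they are equal.

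Write $U=\Spec A$ and $W'=\Spec B$, and let $A'$ be the equalizer of $B\rightrightarrows B\otimes_AB$. The map $\Spec A'\to U$ is finite and surjective. It is also radicial: two geometric points of $\Spec A'$ with the same image in $U$ lift to a point of $R$, and therefore coincide. As $E_n$ is flat, $s_n$ lies in $E_n\otimes A'^{(n)}$. Thus $s$ is a horizontal section over $A'$, and by \ref{invariance}(1) it comes from $U$. Letting $e$ run through a basis we get a map $\one^{\oplus r}\to E|_U$ which is bijective at $x$, hence an isomorphism.

For a sheaf of sets we define $s$ in the same way for each element $e$ of the stalk at $x$. It descends to $U$, because finite surjections are of effective descent for \'etale sheaves \cite[VIII.9.4]{SGA4}. The resulting map from a constant sheaf is an isomorphism on $W'$, hence on $U$.
\end{proof}

\begin{rmk}\label{finite groupoid}
Let $h\colon W\to V$ be as in the lemma, with $V$ connected. By \cite[VIII.9.4]{SGA4}, the \'etale sheaves on $V$ which are constant on the components of $W$ are the functors from $\pi(h)$ to sets. By the lemma they are coverings. Hence $G_h$ is a vertex group of $\pi(h)$.
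\end{rmk}

\begin{proof}[Proof of Proposition \ref{atlas}]
Let $Y$ be an affine smooth atlas of $\sY\times_\sX V$. The map $Y\to V$ is dominant, so over each generic point $\eta$ of $V$ there is a point of $Y$ whose residue field $K_\eta$ is finite over $k(\eta)$. Let $W_\eta$ be the normalization of $\overline{\{\eta\}}$ in $K_\eta$ and put $W=\coprod W_\eta$. Then $W\to V$ is finite and surjective, and on a dense open subset $W_\eta^\circ\subseteq W_\eta$ the map to $\sX$ factors through $f$.

An $F$-divided sheaf trivialized by $f$ is trivial on $W_\eta^\circ$, hence on $W_\eta$ by \ref{facts}(3). A covering split by $f$ is constant over $W_\eta^\circ$. Its connected components over $W_\eta$ are normal, hence irreducible, so they stay connected over $W_\eta^\circ$ and have degree one. Thus the covering is constant over $W_\eta$. We conclude by \ref{finite to etale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{II}]
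We use two theorems on a finitely generated linear group: it is residually finite (Malcev), and it is finite if it is torsion (Schur). See \cite[Chapter 4]{We}.

(1) If $\widehat{G_f}$ is finite, Malcev's theorem gives $\Rep_lG_f=\Rep_l\widehat{G_f}$. So $\Pi_f\times_kl$, and with it $\Pi_f$, is finite and \'etale. Otherwise $G_f$ has finite quotients of unbounded order, and $\Pi_f$ is not finite.

(2) By Theorem \ref{I} and \ref{facts}(2), all objects are essentially finite if and only if all objects of $\Rep_lG_f$ have finite image. If $k$ is algebraic over $\F_p$ this holds, since the matrices of finitely many generators have entries in a finite field.

Suppose that $k$ is not algebraic over $\F_p$ and that $\rho$ is a representation with infinite image over an algebraically closed field of characteristic $p$. By Schur's theorem some $\rho(\gamma)$ has infinite order, and so has an eigenvalue $t$ transcendental over $\F_p$. The entries of $\rho$ generate an $\F_p(t)$-algebra of finite type. Reducing modulo a maximal ideal we get a representation over a finite extension of $\F_p(t)$ in which $\gamma$ still has the eigenvalue $t$. This field embeds in a finite extension of $l$, and restriction of scalars gives an object of $\Rep_lG_f$ with infinite image.

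Now let $\sX$ be reduced and inflexible. An object of $\Fdiv_\infty(\sX/k)$ trivialized by $f$ has a representative $(V,E,\lambda)$ with $E\in\Fdiv(\sX/k)_f$. Every such $E$ occurs, through $(E_0,E,\mathrm{id})$. The representation attached to $\Fr^{j*}E$ is obtained from that of $E$ by raising the matrix entries to the power $p^j$, so it has the same kernel. The claim follows from \ref{facts}(4).

(3) By Theorem \ref{I}(2) it is enough to realize a given finitely presented group $\Gamma$ by a finite surjection onto a geometrically integral projective variety. Write $\Gamma=\pi_1(\Delta)$ for a finite connected simplicial complex $\Delta$. Take a projective space with a basis $e_\sigma$ indexed by the simplices of $\Delta$. For a vertex $v$ let $P_v$ be the span of the $e_\sigma$ with $v\in\sigma$. Put $Z=\bigcup P_v$ and let $h\colon\coprod P_v\to Z$ be the natural map. An intersection $P_{v_0}\cap\dots\cap P_{v_n}$ is a non-empty linear space if $\{v_0,\dots,v_n\}$ is a simplex, and is empty otherwise. Hence $\pi(h)$ is the edge path groupoid of $\Delta$, and $G_h\simeq\Gamma$ by \ref{finite groupoid}.

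Choose a spanning tree of $\Delta$. Let $\PP^M$ have a basis $e_{v,\sigma}$ indexed by the pairs $v\in\sigma$, where we identify $e_{v,\sigma}$ with $e_{w,\sigma}$ whenever $\sigma=\{v,w\}$ is an edge of the tree. Let $P'_v$ be the span of the $e_{v,\sigma}$ and put $Z'=\bigcup P'_v$. The projection $e_{v,\sigma}\mapsto e_\sigma$ maps $P_v'$ isomorphically onto $P_v$. It defines a finite surjection $h'\colon Z'\to Z$ with $h'^*\sO(1)=\sO(1)$. The groupoid of $\coprod P'_v\to Z'$ is that of the tree. So $Z'$ is geometrically connected and, by \ref{finite groupoid}, a covering of $Z'_\kb$ which is constant on each $P_v'$ is constant. Therefore $G_{h'}=G_h$.

Let $X$ be obtained by pinching $\PP^M$ along $h'$ \cite[5.4, 5.6]{Fe}. It is a proper scheme containing $Z$. There is a finite surjection $q\colon\PP^M\to X$ which restricts to $h'$ over $Z$ and is an isomorphism elsewhere. Since $\sO_X\subseteq q_*\sO_{\PP^M}$, the scheme $X$ is geometrically integral. The sheaves $\sO(1)$ on $\PP^M$ and $Z$ glue to a line bundle with ample pullback along $q$, so $X$ is projective. Each fiber power of $q$ is the union of the diagonal $\PP^M$ and the corresponding fiber power of $h'$, and these two closed subsets meet in the connected set $Z'$. Hence $\pi(q)=\pi(h')$ over $\kb$, and $G_q\simeq\Gamma$.
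\end{proof}

\begin{ex}\label{node}
Let $X$ be $\PP^1_k$ with $0$ and $\infty$ identified, and let $T\to X$ be the $\Z$-torsor given by an infinite chain of projective lines. Let $Y\subseteq T$ be the union of two adjacent lines with the two outer nodes removed. Then $f\colon Y\to X$ is \'etale and surjective. The scheme $Y\times_XY=\coprod_nY\cap(Y+n)$ has three components $e_{-1},e_0,e_1$, and the relations of $\pi(f)$ reduce to $e_0=1$ and $e_1e_{-1}=1$. By \ref{descent}, $\Fdiv(X/k)_f\simeq\Rep_k\Z$. Thus $\Pi_f$ is not finite, and any element of infinite order in $k^*$ gives an object of rank one which is not essentially finite.
\end{ex}

We now recover and extend the finiteness statements of \cite{TZ}.

\begin{prop}\label{finite}
In the situation of Theorem \ref{I} assume one of the following:
\begin{enumerate}
\item $\sX$ is geometrically unibranch;
\item $f$ is universally open and surjective, and $\sY$ is geometrically irreducible;
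\item $f$ is universally open and universally closed.
\end{enumerate}
Then $|G_f|\leq|\pi_0(\sY_{\bar\eta})|<\infty$, where $\bar\eta$ is any geometric generic point of $\sX_\kb$. If $f$ is a universally open surjection with geometrically connected fibers, then $G_f=1$.
\end{prop}
\begin{proof}
We may assume $k=\kb$. Let $\sT\to\sX$ be the connected $G_f$-torsor used above and let $\tilde f\colon\sY\to\sT$ lift $f$. It is the composite of an open and closed immersion $\sY\to\sY\times_\sX\sT$ and a base change of $f$. For the bound it suffices to show that $\sY_{\bar\eta}\to\sT_{\bar\eta}$ is surjective.

In case (3), $\tilde f$ is open and closed, hence surjective. In the other two cases $\sT$ is irreducible: in (1) it is connected and geometrically unibranch, and in (2) it is connected and covered by the translates of the irreducible open subset $\tilde f(\sY)$. So $\sT$ has only one point over the generic point of $\sX$, and this point is in the image of $\tilde f$.

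For the last claim, $\sY\times G_f\simeq\sY\times_\sX\sT\to\sT$ is an open surjection with connected fibers. Its source is therefore connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corI}]
Being geometrically unibranch is local in the smooth topology \cite[Appendix A]{TZ}, so one direction follows from \ref{finite}. Suppose that $\sX$ is not geometrically unibranch. Some strict Henselization of an atlas then has two minimal primes, so there is a connected reducible affine scheme $S$ smooth over $\sX$. Let $Z=V(g_1,\dots,g_m)$ be the set of points lying on at least two irreducible components of $S$. Consider the smooth $S$-scheme
\[
X=\{t^p-t=g_1s_1+\dots+g_ms_m\}\subseteq S\times\A^{m+1}.
\]
Its fibers over $S\setminus Z$ are affine spaces, so the preimage of each irreducible component of $S$ is irreducible. The preimage of $Z$ is the disjoint union of the closed subsets $Z_a$ on which $t=a$, for $a\in\F_p$, and each $Z_a$ maps onto $Z$. It follows that the open subsets $X\setminus Z_0$ and $X\setminus\bigcup_{a\neq0}Z_a$ are connected. They cover $X$, and their intersection is the preimage of $S\setminus Z$, which is disconnected.

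Glue the unit objects of these two open subsets by a locally constant function $c$ taking both the value $1$ and a value of infinite order in $k^*$. No positive power of $c$ is constant. So the resulting object of rank one has infinite order and is not essentially finite.
\end{proof}

\section{Trivializations by maps of positive defect}\label{s3}

In this section $k$ is algebraically closed. An $F$-divided sheaf over a domain $A$ can then be viewed as a chain $E_0\supseteq E_1\supseteq\cdots$, where $E_m$ is a finite projective $A^{p^m}$-module and $A^{p^m}\otimes_{A^{p^{m+1}}}E_{m+1}=E_m$. The horizontal sections are the elements of $\bigcap_mE_m$. A \emph{fundamental matrix} is a matrix whose columns form a horizontal basis.

For an affine algebraic group $G$ let $\widehat G$ be its completion at $1$. A closed formal subgroup $H\subseteq\widehat G$ is called \emph{integral} if $\sO(H)$ is a domain, and \emph{dense} if $\sO(G)\to\sO(H)$ is injective.

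\begin{prop}\label{formal}
Under the hypotheses of the first part of Theorem \ref{III}, the group $G$ has a dense integral formal subgroup of dimension at most $\delta(L)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{III}, first part]
By Proposition \ref{dense}, such a formal subgroup has dimension at least $\mu(G)$.
\end{proof}

The proof of \ref{formal} needs some preparation. The first lemma is of a standard kind; we give the argument in order to cover stacks.

\begin{lem}\label{index}
Let $\sX$ be a connected and geometrically unibranch stack of finite type, $V$ a variety and $g\colon V\to\sX$ a dominant map. For $E\in\Fdiv(\sX/k)$, the monodromy groups of $E$ and $g^*E$ have the same dimension.
\end{lem}
\begin{proof}
The dimension of the monodromy group can only drop under pullback. It does not change on passing to the reduction, to a dense open substack of a unibranch stack, or along a map as in \ref{invariance}(1). So we may assume $\sX$ reduced.

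We first treat two kinds of maps $g\colon\mathcal V\to\sX$ with $\mathcal V$ a connected stack. Let $M'\subseteq M$ be the monodromy groups of $g^*E$ and $E$. By Chevalley's theorem $M'$ is the stabilizer of a line $\ell$ in a representation of $M$. This line corresponds to a subobject $\mathcal L\subseteq g^*N$ of rank one, where $N\in\Fdiv(\sX/k)$.

Suppose that $g$ is a smooth surjection with geometrically connected fibers. Then $\mathcal V\times_\sX\mathcal V$ is connected. The two pullbacks of $\mathcal L$ agree along the diagonal, so they are equal. Thus $\mathcal L$ descends and $M'=M$.

Suppose that $g$ is finite \'etale. We may take it Galois, of degree $d$. The product of the conjugates of $\mathcal L$ is a subobject of $g^*\Sym^dN$ of rank one, and it descends. By unique factorization $M(k)$ permutes the finitely many linear factors of its fiber. So the orbit of $\ell$ is finite and $\dim M'=\dim M$.

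Any smooth map from a variety to $\sX$ is a smooth surjection with geometrically connected fibers followed by a representable \'etale map of finite presentation \cite[Th\'eor\`eme 2.5.2]{Ro}. The latter is finite over a dense open substack. This proves the lemma for smooth $g$.

In general, choose a variety $U$ smooth over $\sX$ and a variety $V'$ over $V\times_\sX U$ dominating $U$. The field $k(V')$ is finite and purely inseparable over a separably generated extension of $k(U)$. After shrinking $V'$ we can therefore factor $V'\to U$ as a finite universal homeomorphism of affine varieties followed by a smooth map. The lemma holds for $V'\to\sX$, and hence for $g$.
\end{proof}

\begin{rmk}\label{chevalley}
Let $R\subseteq R'$ be a local inclusion of complete Noetherian local $K$-algebras with residue field $K$. By Chevalley's lemma $R$ carries the topology induced from $R'$, so the inclusion is an inverse limit of inclusions of finite $K$-algebras. Hence it stays injective after a completed extension of the field $K$, and a completed tensor product of two such inclusions is injective.
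\end{rmk}

Let $F\supseteq k$ be a field with a finite $p$-basis $u_1,\dots,u_n$. We put
\[
P_F=\varprojlim_mF\otimes_{F^{p^m}}F=F[[v_1,\dots,v_n]],\qquad v_i=1\otimes u_i-u_i\otimes1.
\]
This ring is functorial in $F$. It is an $F$-algebra through the left factor, and the right factor gives the Taylor map $\tau\colon F\to P_F$. We have $\tau(a)=a$ if and only if $a\in\bigcap_mF^{p^m}$. The next lemma replaces the constant rank theorem.

\begin{lem}\label{rank}
Let $a_1,\dots,a_s\in F$ and define $\theta\colon F[[z_1,\dots,z_s]]\to P_F$ by $\theta(z_j)=\tau(a_j)-a_j$. The dimension of the image of $\theta$ equals the height of the ideal $(\theta(z_1),\dots,\theta(z_s))$.
\end{lem}
\begin{proof}
Let $F'/F$ be finite and purely inseparable. Then $F'\otimes_FP_F\to P_{F'}$ is a map between power series rings in $n$ variables over $F'$, whose image contains a power of each variable. It is therefore finite and injective. So neither number changes when $F$ is replaced by $F'$.

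Consider pairs $(F',u)$, where $F'$ is as above and $u=(u_1,\dots,u_d)$ is a $p$-independent family in $F'$ such that each $u_i$ has a power $u_i^{q_i}$ among the $a_j$, with $q_i$ a power of $p$. Choose one with $d$ maximal, and rename $F'$ as $F$. We claim that $a_j\in F^{p^m}(u)$ for all $j$ and $m$.

Otherwise some $a_j$ lies in $F^{p^m}(u)$ but not in $F^{p^{m+1}}(u)$, for some $m\geq0$. Put $w=u^{1/p^m}$ and $F''=F(w)$. Complete $u$ to a $p$-basis $(u,u')$ of $F$. Then $(w,u')$ generates $F''$ over $F''^p$ and has $n$ elements, so it is a $p$-basis. Since $F''^{p^m}=F^{p^m}(u)$, the element $b=a_j^{1/p^m}$ lies in $F''$. It does not lie in $F''^p(w)$, whose $p^m$-th power is $F^{p^{m+1}}(u)$. So $(w,b)$ is $p$-independent, against the maximality of $d$.

Complete $u$ to a $p$-basis. By the claim, $\tau(a_j)\in F[[v_1,\dots,v_d]]$ for all $j$. Moreover $v_i^{q_i}$ is one of the $\theta(z_j)$ for each $i\leq d$. Hence the image of $\theta$ lies between $F[[v_1^{q_1},\dots,v_d^{q_d}]]$ and $F[[v_1,\dots,v_d]]$, and the ideal has radical $(v_1,\dots,v_d)$. Both numbers are equal to $d$.
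\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
Put $n=\trdeg_kL$ and $c=\dim_L\Omega_{L/k}$. The map $\Spec L\to\sX$ factors through $V=\Spec A$ for a finitely generated subalgebra $A\subseteq L$. Enlarging $A$, we may assume that $V$ is smooth of dimension $n$, that $K=\Frac A$ contains a $p$-basis of $L$, and that $E_0|_V=A^r$ with a standard basis which becomes horizontal over $L$.

\emph{Step 1: the cocycle.} Choose $B_m\in\GL_r(K)$ whose columns form a basis of $E_m$ over $K^{p^m}$. The matrices $(B_m\otimes1)(1\otimes B_m)^{-1}$ over $K\otimes_{K^{p^m}}K$ do not depend on this choice, and they define an element $\phi\in\GL_r(P_K)$ congruent to $1$. Since $B_m\in\GL_r(L^{p^m})$, the image of $\phi$ in $\GL_r(P_L)$ is $1$.

Let $R$ be a complete Noetherian local $k$-algebra. Two $k$-homomorphisms $x,y\colon K\to R$ which agree modulo the maximal ideal define a continuous map $P_K\to R$. We write $\phi(x,y)$ for the image of $\phi$. By construction
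\begin{equation}\label{cocycle}
\phi(x,y)\phi(y,z)=\phi(x,z).
\end{equation}

By \ref{facts}(5), taking horizontal sections over $L$ is a fiber functor over $k$ on the category generated by $E|_V$. Let $M\subseteq\GL_{r,k}$ be the resulting monodromy group. A subspace $W$ of a tensor construction on $k^r$ is stable under $M$ if and only if $A\otimes_kW$ underlies a subobject of the same construction on $E|_V$. By descent along the faithfully flat maps $A^{p^m}\subseteq A$, this means that $A\otimes_kW$ is preserved by the descent data over all the rings $A\otimes_{A^{p^m}}A$. These rings embed in $K\otimes_{K^{p^m}}K$, where the descent datum is given by $\phi$. So $W$ is stable under $M$ if and only if it is stable under $\phi$. By Chevalley's theorem, $M$ is the smallest closed subgroup scheme of $\GL_{r,k}$ with $\phi\in M(P_K)$.

\emph{Step 2: the dimension of its formal image.} Take as $p$-basis of $K$ a system of local parameters at a closed point $o\in V$, and write $P_K=K[[v]]$. Let $k[[g]]$ be the completed local ring of $\GL_r$ at $1$. For a field $F\supseteq K$ let $I_F$ be the kernel of the map $F[[g]]\to F[[v]]$ given by $\phi$. By \ref{chevalley} we have $I_F=I_KF[[g]]$. Thus $d=\dim F[[g]]/I_F$ does not depend on $F$. Neither does the height of the ideal $\mathfrak a_F\subseteq F[[v]]$ generated by the entries of $\phi-1$.

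First take $F=\Frac\widehat\sO_{V,o}$, so that $P_F=F[[v]]$. By \ref{facts}(5) there is a fundamental matrix $\psi\in\GL_r(F)$, and $\phi=\psi\,\tau(\psi)^{-1}$. The entries of $\phi-1$ and those of $\tau(\psi)-\psi$ differ by an invertible formal change of variables over $F$. By \ref{rank}, $\mathfrak a_F$ has height $d$.

Now take $F=L$. The map $P_K\to P_L$ extends to a map of $L$-algebras $L[[v]]\to P_L=L[[t_1,\dots,t_c]]$. It is surjective, because $K$ contains a $p$-basis of $L$, and it kills $\mathfrak a_L$. Hence $d\leq n-c=\delta(L)$.

\emph{Step 3: the formal image is defined over $k$.} Write the Taylor map of $L$ as $a\mapsto\sum_\alpha\partial_\alpha(a)t^\alpha$, and let the $\partial_\alpha$ act on $L[[g]]$ through the coefficients. Take $R=L[[t,v]]$. Let $x\colon K\to R$ be the inclusion, $y$ the restriction of the Taylor map of $L$, and $z$ the Taylor map of $K$. Then $\phi(x,y)=1$, so that $\phi(y,z)=\phi(x,z)=\phi$ by \eqref{cocycle}.

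Let $h\in I_K$. Applying the map $P_K\to R$ defined by $(y,z)$ to the equation $h(\phi)=0$ gives
\[
\sum_\alpha t^\alpha\,(\partial_\alpha h)(\phi)=0.
\]
Thus $\partial_\alpha h\in I_L$ for all $\alpha$. By the Leibniz rule $I_L=I_KL[[g]]$ is stable under the $\partial_\alpha$, and so is its image in $L[g]/(g)^N$ for every $N$. Take the reduced echelon basis of this image with respect to the monomials. For $\alpha\neq0$, the operator $\partial_\alpha$ sends a basis vector to an element of the image whose pivot coordinates all vanish, that is to $0$. So the basis has coefficients in $\bigcap_mL^{p^m}=k$. Passing to the limit we find an ideal $J\subseteq k[[g]]$ with $I_L=JL[[g]]$, and hence $I_K=JK[[g]]$.

Put $H=\Spf k[[g]]/J$. It has dimension $d$, and it is integral because $\sO(H)\subseteq P_K$. All the matrices $\phi(x,y)$ are points of $H$.

\emph{Step 4: it is a dense subgroup.} Take $R=K[[v,w]]$. Let $x$ be the inclusion and let $y,z$ be the Taylor maps of $K$ in the variables $v$ and $w$. By \ref{chevalley}, the pair $(\phi(x,y),\phi(x,z))$ defines an injection $\sO(H\times H)\to R$. Since $\phi(x,y)^{-1}\phi(x,z)=\phi(y,z)\in H(R)$, the map $(a,b)\mapsto a^{-1}b$ sends $H\times H$ to $H$. So $H$ is a formal subgroup.

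Its Zariski closure in $\GL_r$ is an integral closed subgroup, and it is the smallest closed subscheme over $k$ containing $\phi$. By Step 1 it equals $M$. In particular $M$ is smooth and connected, and by \ref{index} it is isomorphic to $G$.
\end{proof}

We turn to the construction of trivializing fields.

\begin{lem}\label{fields}
Let $F=\Frac k[[t_1,\dots,t_c]]$ and let $K\subseteq F$ be a finitely generated extension of $k(t_1,\dots,t_c)$. Let $E\in\Fdiv(K/k)$, with $E_0=K^r$, have a fundamental matrix $Y$ over $F$. Then the algebraic closure $L$ of $K(Y)$ in $F$ is admissible, it trivializes $E$, and $\delta(L)\leq\trdeg_kK(Y)-c$.
\end{lem}
\begin{proof}
Unique factorization in $k[[t]]$ gives $\bigcap_mF^{p^m}=k$, so $L$ is admissible. With $B_m$ as above, $B_m^{-1}Y$ has entries in $L\cap F^{p^m}=L^{p^m}$, so $Y$ is horizontal over $L$. The $t_i$ are $p$-independent in $F$, hence in $L$, so $\dim_L\Omega_{L/k}\geq c$.
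\end{proof}

Let $(X,o)$ be a pointed smooth affine variety and $G$ a smooth connected affine group. A \emph{null sequence} is a sequence of maps $c_j\colon X\to G$, $j\geq0$, with $c_j(o)=1$ and such that, for each $m$, almost all $c_j$ lie in $G(\sO(X)^{p^m})$. To a representation $N$ of $G$ it attaches the $F$-divided sheaf
\[
E(N)_m=c_0c_1\cdots c_j\,\bigl(\sO(X)^{p^m}\otimes_kN\bigr),\qquad j\gg0.
\]
The product $Y=c_0c_1c_2\cdots$ converges in $G(\widehat\sO_{X,o})$ and gives a fundamental matrix. The tensor functor $N\mapsto E(N)$ defines a homomorphism from the Tannaka group of $\Fdiv(X/k)$ at $o$ to $G$. We call its image the \emph{monodromy} of the sequence; it is the monodromy group of $E(N)$ for $N$ faithful.

We say that the sequence is \emph{generic} if the graph of $Y$ is dense, that is if $\sO(X\times G)\to\widehat\sO_{X,o}$ is injective. A generic sequence has monodromy $G$. Indeed, a subspace $W\subseteq N$ stable under the monodromy is the fiber at $o$ of a subobject $\mathcal W\subseteq E(N)$. The closed condition $gW\subseteq\mathcal W_x$ on $(x,g)$ holds on the graph of $Y$, hence everywhere. Taking $x=o$ shows that $W$ is stable under $G$, and Chevalley's theorem applies.

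\begin{lem}\label{lacunary}
Let $S=\G_m^a\times\A^b$ with base point $o=(1,\dots,1,0,\dots,0)$, and let $\Phi\colon S\to S$ raise the coordinates to the power $p$. Let $\varpi\colon S^N\to G$ be dominant with $\varpi(o,\dots,o)=1$. There are integers $n_1<n_2<\cdots$ such that the null sequence $c_j=\varpi(\Phi^{n_{jN+1}},\dots,\Phi^{n_{jN+N}})$ is generic.
\end{lem}
\begin{proof}
Write $\sO(S\times G)$ as an increasing union of finite dimensional subspaces $\mathcal F_j$. Suppose that $c_0,\dots,c_{j-1}$ are chosen, and let $Y_j$ be their product. The map $S\times S^N\to S\times G$, $(x,z)\mapsto(x,Y_j(x)\varpi(z))$, is dominant. So it embeds $\mathcal F_j$ in the span of finitely many Laurent monomials in $(x,z)$. If $n_{jN+1}$ and the successive differences of $n_{jN+1},\dots,n_{jN+N}$ are large, the substitution $z_i=\Phi^{n_{jN+i}}(x)$ sends these monomials to distinct monomials in $x$. Then $h\mapsto h(x,Y_{j+1}(x))$ is injective on $\mathcal F_j$, and it remains so modulo some power $\mathfrak m_o^s$. We require $p^{n_i}\geq s$ for all later $i$. Then $Y\equiv Y_{j+1}$ modulo $\mathfrak m_o^s$, so no non-zero element of $\mathcal F_j$ vanishes on the graph of $Y$.
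\end{proof}

\begin{proof}[Proof of Theorem \ref{III}, second part]
Put $D=[G,G]$ and $\nu=\nu(G)$, and write $G^\ab$ additively. Let $p^e$ be the exponent of its unipotent part and $W_e$ the group of Witt vectors of length $e$. Put $Q=W_e\times\G_m$ if $G$ has a non-trivial character and $Q=W_e$ otherwise, so that $\dim Q=\nu$.

A smooth connected commutative unipotent group is a quotient of a product of Witt groups \cite[VII, \S2]{Se}. If it is killed by $p^e$, it is therefore a quotient of a power of $W_e$. So there is a surjective homomorphism $Q^N\to G^\ab$. Apply \ref{lacunary} to this map and to the identity of $Q$. Since $\Phi$ is an endomorphism of $Q$, we obtain generic null sequences of \emph{homomorphisms} $\lambda_j\colon Q\to G^\ab$ and $\beta_j\colon Q\to Q$. Let $\lambda$ and $\beta$ be their sums. The maps
\[
a_j(x,y)=\lambda_j(y)-\sum_{i+i'=j}\lambda_i\beta_{i'}(x)
\]
form a null sequence on $Q\times Q$ with sum $\lambda(y)-\lambda(\beta(x))$.

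The open Bruhat cell of $D$ is isomorphic to some $S=\G_m^a\times\A^b$. Applying \ref{lacunary} to a translate of it, we get a generic null sequence $b_j\colon S\to D$.

The map $G\to G^\ab$ has a section $\sigma$, as a map of varieties, with $\sigma(0)=1$. Indeed, a Borel subgroup $B$ of $G$ maps onto $G^\ab$. The reduced identity component of $B\cap D$ is a Borel subgroup of $D$ normalized by $B$. It is its own normalizer in $D$ \cite[Theorem 17.48]{Mi}, so it equals $B\cap D$. Thus $B\to G^\ab$ is a torsor under an iterated extension of copies of $\G_a$ and $\G_m$. It is trivial, because $G^\ab$ is affine with trivial Picard group.

On $X=Q\times Q\times S$ consider the null sequence
\[
c_j(x,y,s)=\sigma(a_j(x,y))\,b_j(s).
\]
Let $Y$ be its product, and let $E$ be the sheaf attached to a faithful representation of $G$. Restricting to $o\times o\times S$ we see that the monodromy contains $D$. Restricting to $o\times Q\times o$ we see that it maps onto $G^\ab$. So $E$ has monodromy group $G$.

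Let $R=\widehat\sO_{Q\times S,o}$ and define $\gamma\colon\Spec R\to X$ by $(x,s)\mapsto(x,\beta(x),s)$. This map is dominant because $(\beta_j)$ is generic, so it embeds $K=k(X)$ in $\Frac R$. The fundamental matrix $\gamma^*Y$ has image $\lambda(\beta(x))-\lambda(\beta(x))=0$ in $G^\ab$, so it is a point of $D$. Hence
\[
\trdeg_kK(\gamma^*Y)\leq2\nu+\dim S+\dim D.
\]
Lemma \ref{fields}, with $c=\nu+\dim S$, gives an admissible field $L\supseteq K$ trivializing $E$ with $\delta(L)\leq\nu+\dim D=\mu(G)$. Equality follows from the first part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corII}]
Here $\mu(G)=\dim G$, which gives the lower bound. Choose a smooth affine variety $V$ dominating $\sX$ on which $E_0$ is free, and a closed point $o\in V$. Consider the torsor over $V$ of tensor isomorphisms between the fiber functor at $o$ and the forgetful functor, on the category generated by $E|_V$. It has dimension at most $\dim V+\dim G$. The fundamental matrix $Y$ over $\widehat\sO_{V,o}$ with $Y(o)=1$ is a point of this torsor, so $\trdeg_kk(V)(Y)\leq\dim V+\dim G$. Now apply \ref{fields} with $c=\dim V$.
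\end{proof}

\appendix
\section{Dense Formal Subgroups}

We keep the assumption that $k$ is algebraically closed. The first lemma is a case of Zariski's subspace theorem.

\begin{lem}\label{zariski}
A dominant map of smooth varieties induces injections on the completed local rings at closed points.
\end{lem}
\begin{proof}
Let $A\subseteq B$ be the local rings. The ring $\widehat A\otimes_AB$ embeds in $\widehat A\otimes_A\Frac B$, which is free over a localization of the domain $\widehat A$. Hence it is torsion free over $\widehat A$. Its localization $C$ at the closed point is a Noetherian local ring with completion $\widehat B$. Thus $\widehat A\subseteq C\subseteq\widehat B$.
\end{proof}

\begin{prop}\label{dense}
Let $G$ be a smooth connected affine group, $D=[G,G]$, and let $H\subseteq\widehat G$ be a dense integral formal subgroup. Then $\widehat D\subseteq H$ and $\dim H\geq\mu(G)$.
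\end{prop}
\begin{proof}
Let $R$ be a finite local $k$-algebra. By density, a closed subscheme of $G_R$ containing $H_R$ is all of $G_R$. For $a\in\widehat G(R)$, the map $G_R\to G$, $b\mapsto[a,b]$, factors through an infinitesimal neighborhood of $1$. So the preimage of $H$ is a closed subscheme $Z_a\subseteq G_R$. If $a\in H(R)$, then $Z_a$ contains $H_R$ and so $Z_a=G_R$. Since $[a,b]=[b,a]^{-1}$, it follows that $Z_a$ contains $H_R$ for every $a\in\widehat G(R)$, and again $Z_a=G_R$. Thus all commutators of $\widehat G$ lie in $H$. For large $N$ the product of commutators $G^{2N}\to D$ is surjective, and \ref{zariski} gives $\widehat D\subseteq H$.

For $i\geq0$ consider the map $m_i\colon G\times D\to G$, $(a,b)\mapsto a^{p^i}b$. Its image $G_i$ is the preimage of $p^iG^\ab$. Let $\mathfrak p_i$ be the kernel of the induced map $\sO(\widehat G)\to\sO(H\times\widehat D)$. It is prime, because the target is a power series ring over $\sO(H)$. Let $\mathfrak q$ be the ideal of $\widehat D$. The ideal $\mathfrak p_0$ defines $H$ and, since $a\mapsto a^p$ preserves $H$, we have
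\[
\mathfrak p_0\subseteq\mathfrak p_1\subseteq\mathfrak p_2\subseteq\dots\subseteq\mathfrak q.
\]
As $H\times\widehat D$ is dense in $G\times D$, the ideal $\mathfrak p_i\cap\sO(G)$ defines $G_i$, while $\mathfrak q\cap\sO(G)$ defines $D$. So the chain has at least $\nu(G)$ strict inclusions, and $\dim H\geq\dim D+\nu(G)$.
\end{proof}

\end{document}
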